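\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[textwidth=155mm,textheight=235mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ob}{\operatorname{ob}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
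\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{maintheoremA}{Theorem A}
\newtheorem*{maincorollaryB}{Corollary B}
\newtheorem*{maintheoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.6em}
\title[A numerical reduction theorem for AMN]{A reduction of the
Alperin--McKay--Navarro conjecture to almost simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Alperin--McKay--Navarro conjecture holds for all finite
groups if and only if it holds for the groups that have a quasisimple
normal subgroup with solvable quotient. The inductive condition in Chen's
reduction can therefore be replaced by a necessary condition that
involves only numbers of characters. The proof writes these numbers as
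sums of traces on cosets and follows the traces through tensor induction.
We deduce the conjecture for all finite groups whose non-abelian
composition factors have order not divisible by $p^2$. Using the
blockwise Alperin weight conjecture, we also prove it for blocks with
abelian defect groups and Galois automorphisms that fix the $p'$-roots of
unity.
\end{abstract}
\maketitle

\section*{Introduction}

Fix a prime $p$. For a $p$-block $B$ of a finite group $G$, let
$\Irr_0(B)$ be its set of irreducible characters of height zero. Let $D$
be a defect group of $B$ and $b$ the Brauer correspondent of $B$ in
$N_G(D)$. According to the Alperin--McKay conjecture \cite{Alp76}, the
sets $\Irr_0(B)$ and $\Irr_0(b)$ have the same size.

Navarro \cite[Conjecture~B]{Nav04} added a Galois action. Let $\cH$ be the
group of automorphisms of $\mathbb Q^{\mathrm{ab}}$ that act on the
$p'$-roots of unity as an integral power of $\xi\mapsto\xi^p$. The
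Alperin--McKay--Navarro (AMN) conjecture is the equality
\[
 |\Irr_0(B)^\sigma|=|\Irr_0(b)^\sigma|\qquad(\sigma\in\cH)
\]
between numbers of fixed points. It is known for cyclic defect groups
\cite{Nav04} and for $p$-solvable groups \cite{Tur13}, among other cases.
We write $\cI\leq\cH$ for the subgroup fixing all $p'$-roots of unity. The
case $\sigma\in\cI$ contains Conjecture~D of Isaacs and Navarro
\cite{IN02}.

The McKay, Alperin--McKay and Galois--McKay conjectures were reduced to
simple groups in \cite{IMN07}, \cite{Sp13} and \cite{NSV20}. Chen
\cite[Theorem~A]{Chen} recently did the same for AMN. In each case the
simple groups must satisfy an inductive condition that asks for more than
the conjecture does. Chen's condition, iAMN, requires bijections that are
equivariant under automorphisms and $\cH$ together. For each pair of
corresponding characters it also requires projective representations with
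matching factor sets, Galois comparison functions and block
correspondences.

Our aim is to show that equalities between numbers of characters are
enough. A pair $\theta=(\alpha,\sigma)\in\Aut(G)\times\cH$ acts on
characters by $\chi^\theta=\sigma\circ\chi\circ\alpha$. Let
$\Sigma\leq\cH$. We call $G$ \emph{$\Sigma$-good} if
\begin{equation}\label{eq:good}
 |\Irr_0(B\mid\lambda)^\theta|=|\Irr_0(b\mid\lambda)^\theta|\tag{$*$}
\end{equation}
for all $B$, $D$, $b$ as above, all $\lambda\in\Irr(Z(G))$, and all
$\theta=(\alpha,\sigma)$ with $\alpha(D)=D$ and $\sigma\in\Sigma$.

\begin{maintheoremA}
Let $\Sigma\leq\cH$ and let $X$ be a finite group. Suppose that a finite
group $G$ is $\Sigma$-good whenever $G/Z(G)$ is isomorphic to an almost
simple section of $X$ whose socle has order divisible by $p$. Then $X$ is
$\Sigma$-good.
\end{maintheoremA}

For $\Sigma=1$ this is a reduction of the Alperin--McKay conjecture. For
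$\Sigma=\cH$ the automorphism and the central character can be removed
from the hypothesis, which then becomes a special case of the conclusion.

\begin{maincorollaryB}
The AMN conjecture holds at $p$ for all finite groups if and only if it
holds at $p$ for all finite groups that have a quasisimple normal subgroup
with solvable quotient.
\end{maincorollaryB}

The hypothesis of \cite[Theorem~A]{Chen} implies that of Corollary~B, and
so does any other sufficient condition for AMN. Because the new hypothesis
is numerical, known counting theorems can be used to verify it.

\begin{maintheoremC}
Let $B$ be a $p$-block of a finite group $X$, and let $b$ be its Brauer
correspondent.
\begin{enumerate}
\item If no non-abelian composition factor of $X$ has order divisible by
$p^2$, then $|\Irr_0(B)^\sigma|=|\Irr_0(b)^\sigma|$ for all
$\sigma\in\cH$.
\item If $B$ has abelian defect groups, then the same equality holds for
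all $\sigma\in\cI$.
\item If every almost simple section of $X$ whose socle has order
divisible by $p$ has abelian Sylow $p$-subgroups, then the same equality
holds for all $\sigma\in\cI$.
\end{enumerate}
\end{maintheoremC}

Parts (i) and (iii) place no restriction on the defect group. For
comparison, \cite[Theorem~6.3]{Chen} verifies iAMN for simple groups $S$
with $|S|_p=p$ when the Schur multiplier and $\Out(S)$ are trivial. Parts
(ii) and (iii) use the numerical blockwise Alperin weight conjecture,
proved in the recent preprint \cite{OAI}. For $\sigma=1$, part (ii) is a
known consequence of that conjecture and \cite{KM13}; see \cite{KR89}.

These results do not prove AMN in general. For abelian defect groups, we
have not been able to treat the elements of $\cH$ outside $\cI$. Moreover,
Theorem~A gives an equality of permutation characters. It does not give
the equivariant bijections or the relations between $\cH$-triples that
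Chen obtains from the stronger hypothesis iAMN.

The proof is an induction on the central index. Its first part follows
Murai \cite{Mur11}, Navarro and Sp\"ath \cite{NS14}, and Chen \cite{Chen}.
It uses Chen's Galois-equivariant Dade--Glauberman--Nagao (DGN)
correspondence \cite{ChDGN,ChCT}, and it leads to a group whose components
are permuted transitively. Earlier reductions invoke the inductive
condition at this point. Instead, we write the two sides of
\eqref{eq:good} as sums of traces on cosets. Each trace is a sum of values
of a faithful character of a cyclic cohomology group. Passing from one
component to the product of all components acts on that group by
corestriction, and this map turns out to be injective. A numerical
identity for one component therefore yields the identity for the product.
Blocks are controlled by Dade's theory of block extensions \cite{Dad73}
and by a trace test modelled on \cite[Theorem~4.4]{NS14}. A reduction to
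central extensions of almost simple groups was obtained for a refinement of
the weight conjecture by Puig \cite{Pui10}.

Section~\ref{sec:notation} compares \eqref{eq:good} with AMN and
introduces obstruction classes. Section~\ref{sec:descent} treats normal
subgroups, Section~\ref{sec:traces} the traces on cosets, and
Section~\ref{sec:components} the passage to one component. Theorem~A and
Corollary~B are proved in Section~\ref{sec:reduction}, and Theorem~C in
Section~\ref{sec:cases}.

\section{Notation and the numerical condition}\label{sec:notation}

\subsection{Notation}
Characters take values in $F=\overline{\mathbb Q}_p$. Let $\cO$ be the
valuation ring of $F$, let $k$ be its residue field, and write $z^*$ for
the residue of $z\in\cO$. Let $\mu=\mu_{p^\infty}\times\mu_{p'}$ be the
group of roots of unity in $F$. Every element of $\cH$ extends to an
element of $\Gal(F/\mathbb Q_p)$. Put $m(G)=|G:Z(G)|$. The defect of
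$\chi\in\Irr(G)$ is given by $p^{d(\chi)}=(|G|/\chi(1))_p$. Blocks are
identified with their idempotents. The standard facts on blocks and normal
subgroups that we use, including the theorems of Fong, Fong--Reynolds,
Kn\"orr and Harris--Kn\"orr, are in \cite[Chapter~9]{Nav98}.

Given $\theta=(\alpha,\sigma)$, choose an integer $\kappa$ such that
$\sigma$ raises the $|G|$th roots of unity to the power $\kappa$, and put
$\hat\theta(x)=\alpha(x)^\kappa$. This is a permutation of $G$, and
$\chi^\theta=\chi\circ\hat\theta$. Composing $\alpha$ with an inner
automorphism does not change the action on $\Irr(G)$; we call this
\emph{adjusting} $\alpha$. Both sides of \eqref{eq:good} vanish unless $B$
and $\lambda$ are $\theta$-invariant. By summation, a $\Sigma$-good group
satisfies \eqref{eq:good} for characters $\lambda$ of any central
subgroup.

\subsection{Central characters and automorphisms}\label{sub:central}
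Let $W\leq Z(G)$. Then $B$ contains at most one block $\bar B$ of $G/W$,
and it contains one exactly when $b$ contains a block $\bar b$ of
$N_G(D)/W$. In that case $\bar B$ has defect group $DW/W$ and Brauer
correspondent $\bar b$, and inflation preserves heights.

\begin{lemma}\label{lem:lambda}
Let $\theta=(\alpha,\sigma)$ with $\alpha(D)=D$. Suppose that
$|\Irr_0(\bar B)^\theta|=|\Irr_0(\bar b)^\theta|$ for every
$\alpha$-stable $W\leq Z(G)$ for which $\bar B$ exists. Then
\eqref{eq:good} holds for all $\lambda\in\Irr(Z(G))$.
\end{lemma}

\begin{proof}
Let $\delta(\lambda)$ be the difference of the two sides of
\eqref{eq:good}. It vanishes unless $\ker\lambda$ is $\alpha$-stable and
the $p'$-part of $\lambda$ is the one determined by $B$. By hypothesis,
$\sum_{\ker\lambda\geq W}\delta(\lambda)=0$ for every $\alpha$-stable $W$.
M\"obius inversion gives $\sum_{\ker\lambda=W}\delta(\lambda)=0$. Linear
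characters with the same kernel and the same $p'$-part are conjugate under
$\cI$. This group fixes all blocks and commutes with $\theta$, so $\delta$
takes the same value on all these characters. That value is therefore
zero.
\end{proof}

\begin{lemma}\label{lem:alpha}
Let $\theta=(\alpha,\sigma)$ with $\alpha(D)=D$. There are a group
$\Gamma=(G\times C)\rtimes\gen{\alpha}$ with $C$ cyclic, a block
$\tilde B$ of $\Gamma$ with defect group $D$ and Brauer correspondent
$\tilde b$, and $\sigma'\in\cH$, such that
\[
 |\Irr_0(B)^\theta|=|\Irr_0(\tilde B)^{\sigma'}|,\qquad
 |\Irr_0(b)^\theta|=|\Irr_0(\tilde b)^{\sigma'}|.
\]
\end{lemma}

\begin{proof}
Choose $\sigma'\in\cH$ that agrees with $\sigma$ on the $|G|$th roots of
unity and acts on $\mu_{p'}$ by $\xi\mapsto\xi^q$, where $q>2$ is a power
of $p$. Let $n$ be the order of $\alpha$, and let $C$ be cyclic of order
$q^n-1$. Let $\alpha$ act on $C$ as the inverse of $y\mapsto y^q$; this
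automorphism has order $n$. A faithful $\nu\in\Irr(C)$ then has inertia
group $G\times C$, and $(\alpha^j,\sigma')$ fixes $\nu$ if and only if
$\alpha^j=\alpha$.

By Fong--Reynolds, $\chi\mapsto(\chi\times\nu)^\Gamma$ maps $\Irr_0(B)$
bijectively onto $\Irr_0(\tilde B)$ for a block $\tilde B$ with defect
group $D$. The image of $\chi$ is $\sigma'$-fixed exactly when
$\chi^\theta=\chi$. The same argument applies to $b$ and
$N_\Gamma(D)=(N_G(D)\times C)\rtimes\gen{\alpha}$. The resulting block
induces to $\tilde B$ by transitivity of block induction.
\end{proof}

\subsection{Obstruction classes}\label{sub:ob}
Fix $\theta=(\alpha,\sigma)$. Throughout, $A=G\rtimes\gen c$, where $c$
has infinite order and acts on $G$ as $\alpha$. Let $G$ act trivially on
$F$, and let $c$ act by a fixed extension of $\sigma^{-1}$. Then $A$ acts
semilinearly on $\cO G$, and it acts on the characters of each
$\alpha$-stable normal subgroup $L$ of $G$. The element $c$ fixes a
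character exactly when $\theta$ does.

Let $\chi\in\Irr(L)$ be afforded by a representation $R$ on $V_\chi$. A
bijection $T$ of $V_\chi$ \emph{implements} $y\in A$ if it is semilinear
for the action of $y$ on $F$ and
\[
 TR(l)T^{-1}=R(yly^{-1})\qquad(l\in L).
\]
Such a map exists when $y$ fixes $\chi$, and it is unique up to a scalar.
If $\chi$ is $A$-invariant, choose implementing maps $T(y)$ with $T(1)=1$
and $T(yl)=T(y)R(l)$. Their factor set defines a class
\[
 [\chi]\in H^2(A/L,F^\times)=H^2(A/L,\mu).
\]
The two groups agree because $F^\times/\mu$ is a rational vector space and
$A/L$ is an extension of $\mathbb Z$ by a finite normal subgroup. We write
cohomology additively. The component of a class $\gamma$ with coefficients
in $\mu_{p^\infty}$ is denoted by $\gamma_p$.

We also need a variant of \cite[Lemma~3.2]{Chen}. If a finite group $Y$
acts on $L$ and fixes $\chi$, put
\begin{equation}\label{eq:hat}
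 \widehat Y=\{(y,T)\mid y\in Y,\ T\text{ is linear and implements }y,\
 (\det T)^{|L|}=1\}.
\end{equation}
This is a central extension of $Y$ by a finite group of scalars, with a
\emph{tautological} representation $(y,T)\mapsto T$. Suppose that $c$
acts on $Y$ compatibly with its action on $L$, and that $T_c$ implements
$c$. Then $(y,T)\mapsto(cyc^{-1},T_cTT_c^{-1})$ is an automorphism
$\hat\alpha$ of $\widehat Y$. The tautological character is fixed by
$(\hat\alpha,\sigma)$, since $\tr(T_cTT_c^{-1})=\sigma^{-1}(\tr T)$.

\section{Descent along normal subgroups}\label{sec:descent}

\subsection{The induction hypothesis}
Fix $X$ and $\Sigma$. Let $\cX$ be the class of finite groups $G$ for
which $G/Z(G)$ is isomorphic to a section of $X$. This class is closed
under taking sections.

\begin{hypothesis}\label{hyp}
The group $G$ lies in $\cX$, and every $V\in\cX$ with $m(V)<m(G)$ is
$\Sigma$-good. The pair $\theta=(\alpha,\sigma)$ lies in
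$\Aut(G)\times\Sigma$.
\end{hypothesis}

In this section we assume Hypothesis~\ref{hyp}. We put $Z=Z(G)$ and fix a
$\theta$-invariant $\lambda\in\Irr(Z)$. We also fix a $\theta$-invariant
block $B$ with an $\alpha$-stable defect group $D$, and write $N=N_G(D)$.

\subsection{Descent}
Let $K\trianglelefteq T$, and suppose that $\tilde\zeta\in\Irr(T)$ is
irreducible on $K$. Let $\rho\in\Irr(T/K)$. We use the following facts
from \cite[Section~2]{NS14}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The block of $\tilde\zeta\rho$ depends only on the block $\beta$ of
$T/K$ containing $\rho$. We denote it by $\tilde\zeta\beta$.
\item If $K\leq Y\leq T$ and a block $\beta'$ of $Y/K$ induces to $\beta$,
then $(\tilde\zeta_Y\beta')^T=\tilde\zeta\beta$.
\item If $Q$ is a defect group of $\tilde\zeta\beta$, then $QK/K$ contains
a defect group of $\beta$.
\end{enumerate}

The next result is a numerical version of \cite[Lemma~5.3]{Chen}.

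\begin{proposition}\label{prop:descent}
Let $K$ be an $\alpha$-stable normal subgroup of $G$ with $Z<K$. Let $B'$
be the block of $Y=KN$ with Brauer correspondent $b$. Then
$|\Irr_0(B\mid\lambda)^\theta|=|\Irr_0(B'\mid\lambda)^\theta|$.
\end{proposition}

\begin{proof}
The Clifford correspondence preserves defects of characters and is
compatible with block induction. Hence $\Irr_0(B\mid\lambda)$ is
parametrized by the $N$-orbits of pairs $(\zeta,\psi)$ as follows:
$\zeta\in\Irr(K\mid\lambda)$, and $\psi\in\Irr(G_\zeta\mid\zeta)$ has
height zero in a block with defect group $D$ that induces to $B$. The same
holds for $B'$, with $Y_\zeta=KN_{G_\zeta}(D)$ in place of $G_\zeta$. Only
$\theta$-stable $N$-orbits of characters $\zeta$ contribute fixed points.
Consider one such orbit, and adjust $\alpha$ by an element of $N$ so that
$\zeta^\theta=\zeta$.

Let $B_1$ and $B_1'$ be blocks of $G_\zeta$ and $Y_\zeta$ with defect
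group $D$ and the same Brauer correspondent. One covers $\bl(\zeta)$ if
and only if the other does, and we assume that both do. Then $B_1^G=B$ if
and only if $(B_1')^Y=B'$, by transitivity of block induction and Brauer's
first main theorem. So it suffices to prove
\begin{equation}\label{eq:fibre}
 |\Irr_0(B_1\mid\zeta)^\theta|=|\Irr_0(B_1'\mid\zeta)^\theta|.
\end{equation}

Let $T$ be the extension \eqref{eq:hat} of $G_\zeta$ defined by $\zeta$,
and let $Z_0$ be its group of scalars. Then $K$ embeds in $T$ as a normal
subgroup, and the tautological character $\tilde\zeta$ extends $\zeta$ and
is fixed by $(\hat\alpha,\sigma)$. Let $T'$ be the preimage of $Y_\zeta$,
and let $Q$ be the Sylow $p$-subgroup of the preimage of $D$. Replace
$B_1$ and $B_1'$ by the blocks of $T$ and $T'$ that contain them. These
have defect group $Q$, and we must count characters that are trivial on
$Z_0$. The invariant block $\bl(\zeta)$ has defect group $Q\cap K$, and as
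a block of $KQ$ it has defect group $Q$. The Frattini argument gives
$N_T(KQ)=KN_T(Q)=T'$.

Write $|Q|=p^d$. Let $\mathcal B$ be the set of blocks $\beta$ of $T/K$ of
defect $d-d(\zeta)$ with $\tilde\zeta\beta=B_1$. Since
$d(\tilde\zeta\rho)=d(\zeta)+d(\rho)$, Gallagher's theorem gives
\[
 \Irr_0(B_1\mid\zeta)=
 \{\tilde\zeta\rho\mid\rho\in\Irr_0(\beta),\ \beta\in\mathcal B\}.
\]
By (c) and the inequality $p^{d(\zeta)}\leq|Q\cap K|$, each
$\beta\in\mathcal B$ has defect group $QK/K$. The same statements hold for
the set $\mathcal B'$ defined by $T'$ and $B_1'$.

By (b), Brauer correspondence maps $\mathcal B'$ into $\mathcal B$.
Conversely, let $\beta\in\mathcal B$ have Brauer correspondent $\beta'$.
The block $\tilde\zeta_{T'}\beta'$ induces to $B_1$ and has defect at
least $d$. It therefore has a defect group $Q^g$ with $g\in T$. By (c) we
have $KQ^g=KQ$, so $g\in T'$. Thus $\tilde\zeta_{T'}\beta'=B_1'$, and
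$\beta'\in\mathcal B'$.

Finally, $T/K\in\cX$ and $m(T/K)\leq|G_\zeta:K|<m(G)$, so $T/K$ is
$\Sigma$-good. The condition $Z_0\leq\ker(\tilde\zeta\rho)$ prescribes the
central character of $\rho$ on $Z_0K/K$. Summing \eqref{eq:good} for $T/K$
over $\mathcal B$ gives \eqref{eq:fibre}.
\end{proof}

\begin{lemma}\label{lem:fong}
If $B$ covers a block of an $\alpha$-stable normal subgroup that is not
$G$-invariant, then \eqref{eq:good} holds.
\end{lemma}

\begin{proof}
Let $f$ be this block, let $K$ be the normal subgroup, and let $T<G$ be
the stabilizer of $f$. Replace $f$ by a conjugate so that the
Fong--Reynolds correspondent $B_T$ has defect group $D$. This determines
$f$ up to $N$-conjugacy, so we may adjust $\alpha$ to make $f$
$\theta$-invariant. The $N$-conjugates of the idempotent
$\Br_D(f)\in kC_K(D)$ are orthogonal, and its stabilizer is $N_T(D)$.
Hence induction gives bijections $\Irr_0(B_T)\to\Irr_0(B)$ and
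$\Irr_0(b_T)\to\Irr_0(b)$, where $b_T$ is the Brauer correspondent of
$B_T$. They commute with $\theta$ and preserve $\lambda$. As $Z\leq T<G$,
the group $T$ is $\Sigma$-good.
\end{proof}

\subsection{The DGN correspondence}
The following theorem of Chen combines \cite[Theorem~A]{ChDGN} with
\cite[Theorem~3.2]{ChCT}; see Corollary~2.2 and Case~2 of the proof of
Theorem~5.1 in \cite{Chen}. It involves no hypothesis on simple groups.

\begin{theorem}\label{thm:dgn}
Let $K\leq G$ be normal subgroups of a finite group $E$. Let $D$ be a
defect group of a block of $G$, and suppose that $E=KN_E(D)$ and
$K\cap D\leq Z(G)$. Then there is an $N_E(D)\times\cH$-equivariant
bijection between the height-zero characters of $G$ and those of $N_G(D)$
in blocks with defect group $D$. It is compatible with Brauer
correspondence and preserves central characters on $Z(G)$.
\end{theorem}

\section{Traces on cosets}\label{sec:traces}

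\subsection{A trace formula}
In this section $C$ is an $\alpha$-stable normal subgroup of $G$ of index
prime to $p$, and $e$ is an $A$-invariant block of $C$. Let $\lambda$ be a
$\theta$-invariant character of an $\alpha$-stable subgroup of
$C\cap Z(G)$. The blocks of $G$ covering $e$ have the same defect groups
as $e$. Their height-zero characters are the characters lying over
$\Irr_0(e)$.

Let $a\in G/C$ be a coset with $\hat\theta(a)=a$, and put $G_a=\gen{C,a}$.
Then $\theta$ acts trivially on $\Irr(G_a/C)$. Suppose that
$\psi\in\Irr(C)$ is fixed by $a$ and $\theta$, and let $\tilde\psi$ be an
extension to $G_a$. Then $\tilde\psi^\theta=\eta_\psi\tilde\psi$ for a
unique $\eta_\psi\in\Irr(G_a/C)$, which does not depend on the extension.
Define
\[
 t_G(a,\theta)=\sum_\psi\eta_\psi(a),
\]
where $\psi$ runs over the characters in $\Irr_0(e\mid\lambda)$ fixed by
$a$ and $\theta$. This number depends only on $G_a$, and it is unchanged
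when $\alpha$ is adjusted by an element of $C$. For a local subgroup $H$
of $G$, the number $t_H(a,\theta)$ is formed with the coset $a\cap H$ and
the block of $C\cap H$ corresponding to $e$.

For $y\in G$, let $\theta_y$ be obtained from $\theta$ by composing
$\alpha$ with conjugation by $y$.

\begin{lemma}\label{lem:trace}
If $y$ runs over a transversal of $C$ in $G$, then
\[
 \sum_{B\text{ covering }e}|\Irr_0(B\mid\lambda)^\theta|
 =\frac1{|G:C|}\sum_y\ \sum_{\substack{a\in G/C\\ \hat\theta_y(a)=a}}
 t_G(a,\theta_y).
\]
\end{lemma}

\begin{proof}
For each coset $a$ and each $a$-invariant $\psi\in\Irr(C)$, choose an
extension of $\psi$ to $G_a$, restrict it to $a$, and extend it by zero to
$G$. These functions form a basis of the space of functions on $G$ that
are invariant under $C$-conjugation. Let $\mathcal F$ be the span of those
with $\psi\in\Irr_0(e\mid\lambda)$. Its subspace of $G$-invariant
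functions is spanned by the irreducible characters of $G$ over
$\Irr_0(e\mid\lambda)$. The left-hand side is the trace of
$f\mapsto f\circ\hat\theta$ on this subspace. It is therefore the average
over $y$ of the traces of $f\mapsto f\circ\hat\theta_y$ on $\mathcal F$.
The latter operator permutes the lines spanned by the basis vectors, and
it acts on a fixed line by the scalar $\eta_\psi(a)$.
\end{proof}

From now on in this section, we assume that $G=G_a$ and
$\hat\theta(a)=a$.

\begin{lemma}\label{lem:extract}
Let $D$ be an $\alpha$-stable defect group of $e$, let $\sigma\in\Sigma$,
and put $n=|G:C|$. Let $\mu_n$ be the group of $n$th roots of unity. If
$G\times\mu_n$ is $\Sigma$-good, then
$t_G(a,\theta)=t_{N_G(D)}(a,\theta)$.
\end{lemma}

\begin{proof}
For $\eta\in\Irr(G/C)$, let $s(\eta)$ be the number of $\chi\in\Irr(G)$
over $\Irr_0(e\mid\lambda)$ with $\chi^\theta=\eta\chi$. Define an
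automorphism of $G\times\mu_n$ by
\[
 \alpha_\eta(x,\xi)=\bigl(\alpha(x),\sigma^{-1}(\xi\,\eta(x)^{-1})\bigr).
\]
The pair $(\alpha_\eta,\sigma)$ fixes $\chi\times\mathrm{id}$ exactly when
$\chi^\theta=\eta\chi$. By the hypothesis and the Harris--Kn\"orr theorem,
$s(\eta)$ equals the corresponding number for $N_G(D)$. It remains to show
that
\[
 \sum_\eta\eta(a)s(\eta)=n\,t_G(a,\theta),
\]
since the same formula then holds for $N_G(D)$. If $\chi_C$ is reducible,
then $\chi$ has a nontrivial stabilizer in $\Irr(G/C)$. As $a$ generates
$G/C$, the sum of $\eta(a)$ over a coset of this stabilizer is zero, so
$\chi$ contributes nothing. Each $A$-invariant $\psi$ has $n$ extensions,
and each of them contributes $\eta_\psi(a)$.
\end{proof}

\subsection{Traces and obstruction classes}
Let $L\leq C$ be an $\alpha$-stable normal subgroup of $G$ such that
$P=C/L$ is a $p$-group. Suppose that $L$ contains the domain of $\lambda$
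and that $e$ is also a block of $L$. We write $\Irr_0(L,e\mid\lambda)$ for
the height-zero characters of this block of $L$ that lie over $\lambda$.

\begin{lemma}\label{lem:formula}
The group $H^2(A/L,\mu_{p'})$ is cyclic, and it has a faithful linear
character $\varepsilon$ such that
\[
 t_G(a,\theta)=|\Hom(P,\mu)^A|
 \sum_{\substack{\chi\in\Irr_0(L,e\mid\lambda)^A\\ [\chi]_p=0}}
 \varepsilon([\chi]).
\]
The character $\varepsilon$ depends only on $A/L$, its action on $\mu$,
and the images of $a$ and $c$.
\end{lemma}

\begin{proof}
An extension of $A/C=\gen a\rtimes\gen c$ by $\mu$ splits over the cyclic
group $\gen a$. It is classified by the element of $\Irr(\gen a)$ by which
$c$ changes a splitting. This element is well defined because $c$ acts
trivially on $\Irr(\gen a)$. We obtain an isomorphism
$H^2(A/C,\mu)\cong\Irr(\gen a)$, which we normalize so that $[\psi]$
corresponds to $\eta_\psi$ for $A$-invariant $\psi\in\Irr(C)$. In
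particular, this group has order prime to $p$. As $P$ is a $p$-group,
inflation identifies it with $H^2(A/L,\mu_{p'})$. Let $\varepsilon$ be
evaluation at $a$.

A defect group of the block $e$ of $C$ maps onto $P$. Hence the
height-zero characters of this block are the extensions of the height-zero
characters of the block $e$ of $L$. An $A$-invariant $\chi\in\Irr(L)$ has
an $A$-invariant extension $\psi$ to $C$ if and only if $[\chi]$ is
inflated from $A/C$, that is, if and only if $[\chi]_p=0$. In that case
there are $|\Hom(P,\mu)^A|$ such extensions, and $[\psi]$ inflates to
$[\chi]$ for each of them.
\end{proof}

\begin{lemma}\label{lem:cores}
If $\Pi_1$ has finite index in $\Pi=A/L$, then corestriction
$H^2(\Pi_1,\mu_{p'})\to H^2(\Pi,\mu_{p'})$ is injective.
\end{lemma}

\begin{proof}
Restriction from $P\Pi_1$ to $\Pi_1$ is an isomorphism, since both
cohomology groups are inflated from $P\Pi_1/P$. Restriction followed by
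corestriction is multiplication by a power of $p$, so corestriction to
$P\Pi_1$ is an isomorphism as well. We may therefore assume that
$P\leq\Pi_1$, and then that $P=1$ and $\Pi=\gen a\rtimes\gen c$.

Put $A_1=\Pi_1\cap\gen a$. As in the preceding proof,
$H^2(\Pi_1,\mu_{p'})=H^1(\Pi_1/A_1,\Irr(A_1))$, where the infinite cyclic
group $\Pi_1/A_1$ acts trivially. Corestriction from $\Pi_1$ to
$\gen a\Pi_1$ is induced by the dual of the transfer $\gen a\to A_1$. This
transfer is surjective, so its dual is injective. Corestriction from
$\gen a\Pi_1$ to $\Pi$ is the corestriction
$H^1(s\mathbb Z,\Irr(\gen a))\to H^1(\mathbb Z,\Irr(\gen a))$ for some
$s\geq1$. It is bijective, because the transfer $\mathbb Z\to s\mathbb Z$
is bijective.
\end{proof}

\section{Quasisimple components}\label{sec:components}

\subsection{Elements acting as inner automorphisms of a block}
\label{sub:inner}
Let $K$ be an $\alpha$-stable normal subgroup of $G$. Let $f_K$ be an
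$A$-invariant block of $K$ with an $\alpha$-stable defect group $D_0$. Put
\[
 H=N_G(D_0),\qquad M=N_K(D_0),\qquad E=N_A(D_0),
\]
and let $f_M$ be the Brauer correspondent of $f_K$. We identify $G/K$ with
$H/M$ and $A/K$ with $E/M$.

We recall some of Dade's theory \cite[Sections~2--3]{Dad73}. The algebra
$\cC=(\cO G)^Kf_K$ is graded by $G/K$. Its identity component
$Z(\cO Kf_K)$ is local and central in $\cC$. The degrees of the
homogeneous units of $\cC$ form an $A$-stable subgroup $J$ of $G/K$.
Modulo a nilpotent graded ideal, $k\otimes\cC$ is a twisted group algebra
of $J$. The Brauer homomorphism $\Br_{D_0}$ maps $k\otimes\cC$ to the
corresponding algebra for $H$, $M$ and $f_M$. It preserves degrees and
units. In particular, every coset in $J$ meets $C_G(D_0)$.

Let $I$ be an $A$-stable $p'$-subgroup of $J$, and let $K^I$ and $M^I$ be
its preimages in $G$ and $H$. The unit group of $Z(\cO Kf_K)$ is the direct
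product of $\mu_{p'}$ and a group that is uniquely divisible by all
integers prime to $p$. Hence the homogeneous units of $p'$-order with
degree in $I$ form a central extension $\widetilde I$ of $I$ by
$\mu_{p'}$. The same holds over $k$ and for $H$. The Brauer homomorphism
thus identifies the groups $\widetilde I$ for $G$ and for $H$, compatibly
with the action of $E$.

Let $L$ be either $K$ or $M$. Then $\cO L^If_L$ is the tensor product of
$\cO Lf_L$ and the twisted group algebra spanned by $\widetilde I$. Fix an
$E$-invariant irreducible character $\varphi$ of this twisted group
algebra. It determines a block $e_L$ of $L^I$ with defect group $D_0$, and
$e_M$ is the Brauer correspondent of $e_K$. The map
$\chi\mapsto\chi\otimes\varphi$ is a height-preserving bijection
$\Irr(f_L)\to\Irr(e_L)$. For $E$-invariant $\chi$, put
\[
 \ob(\chi)=[\chi\otimes\varphi]\in H^2(E/M^I,\mu).
\]

Let $x\in M^I$, and let $u\in\widetilde I$ have the same degree as $x$.
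Then $xu^{-1}$ is a unit of $\cO Lf_L$. For $\chi\in\Irr(f_L)$, it acts on
$V_\chi$ as an operator $T_\chi(x,u)$ of finite order that implements $x$.
For any operator $T$ of finite order that implements $x$, put
\[
 \omega_\chi(T)=\frac{|L:C_L(x)|\tr T}{\chi(1)}.
\]
This is an algebraic integer. Indeed, up to a root of unity it is the
scalar by which the $L$-class sum of $x$ acts in an extension of $\chi$ to
$\gen{L,x}$.

\begin{lemma}\label{lem:test}
If $D_0\in\Syl_p(C_K(x))$, then $\omega_\chi(T_\chi(x,u))^*$ is the same
for all $\chi\in\Irr(f_K)\cup\Irr(f_M)$. Every coset of $M$ in $M^I$
contains such an element $x$ for which this residue is nonzero.
\end{lemma}

\begin{proof}
Let $x_L$ be the $L$-class sum of $x$. Then $x_Lu^{-1}$ is central in
$\cO Lf_L$ and acts on $V_\chi$ by $\omega_\chi(T_\chi(x,u))$. So the
residue is constant on $\Irr(f_L)$. If $D_0\in\Syl_p(C_K(x))$, then
Sylow's theorem gives $\Br_{D_0}(x_K)=x_M$. The residues for $K$ and $M$
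therefore agree.

The image of $u=uf_K$ in $kG$ is a relative trace from $D_0$ to $K$. It is
thus a linear combination of elements $x_Kf_K$, with $x$ in the given
coset of $K$ and $|C_K(x)|_p\leq|D_0|$. After multiplication by $u^{-1}$,
one of these terms must be a unit of the local ring $Z(kKf_K)$. Its Brauer
image is nonzero, so a $K$-conjugate of $x$ centralizes $D_0$. This
conjugate has the required properties.
\end{proof}

We call $x\in M^I$ a \emph{test element} if $D_0\in\Syl_p(C_K(x))$ and the
residue in Lemma~\ref{lem:test} is nonzero.

Let $\chi,\chi'\in\Irr(f_K)\cup\Irr(f_M)$ be $E$-invariant, and put
$U(\chi,\chi')=\Hom_F(V_{\chi'},V_\chi)$. An operator on this space is
\emph{admissible} for $y\in E$ if it has the form $v\mapsto TvT'^{-1}$,
where $T$ and $T'$ implement $y$. It is unique up to a scalar. We let
$x\in M^I$ act by
\begin{equation}\label{eq:action}
 v\longmapsto T_\chi(x,u)\,v\,T_{\chi'}(x,u)^{-1}.
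\end{equation}
This is independent of $u$. It is a representation of $M^I$, because
$(xu^{-1})(x'u'^{-1})=xx'(uu')^{-1}$.

\begin{lemma}\label{lem:difference}
\begin{enumerate}
\item Extend \eqref{eq:action} to admissible operators $U(y)$, $y\in E$,
with $U(yx)=U(y)U(x)$ for $x\in M^I$. Their factor set represents
$\ob(\chi)-\ob(\chi')$.
\item Consider a representation of $M^I$ by admissible operators that
agrees with \eqref{eq:action} on $M$. Suppose that every coset of $M$
contains a test element acting as $v\mapsto TvT'^{-1}$, where $T$ and $T'$
have finite order and $\omega_\chi(T)^*=\omega_{\chi'}(T')^*$. Then this
representation is \eqref{eq:action}.
\end{enumerate}
\end{lemma}

\begin{proof}
On $V_\chi\otimes V_\varphi$, an element $x\in M^I$ acts as the tensor
product of $T_\chi(x,u)$ and the operator of $u$. An element $y\in E$ is
implemented by a tensor product of maps on $V_\chi$ and $V_\varphi$. The
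factors on $V_\varphi$ may be chosen to be the same for $\chi$ and
$\chi'$. They cancel in the quotient of the two factor sets, which proves
(i).

In (ii), the two representations differ by a linear character of $I$. By
Lemma~\ref{lem:test}, all its values have residue $1$. It is trivial
because $I$ is a $p'$-group.
\end{proof}

\subsection{The passage to one component}

\begin{proposition}\label{prop:component}
Assume Hypothesis~\ref{hyp}, and keep the notation of
Section~\ref{sub:inner}. Suppose that:
\begin{enumerate}
\item $Z=Z(G)\leq K$, and $\lambda\in\Irr(Z)$ is faithful and
$\theta$-invariant;
\item $K/Z=S_1\times\dots\times S_r$ with $r>1$, where the $S_i$ are
non-abelian simple groups permuted transitively by $A$, and $D_0\nleq Z$;
\item $G/K$ has a normal Sylow $p$-subgroup $P$;
\item if $C/K=P\times I$, then $G/C$ is generated by a coset $a$ with
$\hat\theta(a)=a$.
\end{enumerate}
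Regard $e_K$ and $e_M$ as blocks of $C$ and $C\cap H$. Then
$t_G(a,\theta)=t_H(a,\theta)$.
\end{proposition}

\begin{proof}
Let $\cY$ be the set of $E$-invariant characters in the disjoint union of
$\Irr_0(f_K\mid\lambda)$ and $\Irr_0(f_M\mid\lambda)$. Put $\sgn\chi=1$ on
the first set and $\sgn\chi=-1$ on the second. Write $\Pi=E/M^I$. By
Lemma~\ref{lem:formula}, we have to prove that
\begin{equation}\label{eq:goal}
 \sum_{\chi\in\cY,\ \ob(\chi)_p=0}\sgn(\chi)\,\varepsilon(\ob(\chi))=0,
\end{equation}
where $\varepsilon$ is a faithful character of $H^2(\Pi,\mu_{p'})$. We may
assume that $\cY$ is not empty.

\smallskip\noindent\emph{Step 1: factorization.}
Let $K_i$ be the preimage of $S_i$, and put $D_i=D_0\cap K_i$ and
$M_i=N_{K_i}(D_i)$. Then $K$ and $M$ are the central products over $Z$ of
the $K_i$ and the $M_i$, and $D_0=D_1\cdots D_r$. The block $f_{K_i}$
covered by $f_K$ has defect group $D_i$; let $f_{M_i}$ be its Brauer
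correspondent. The characters in $\Irr_0(f_K\mid\lambda)$ are the products
$\chi_1\cdots\chi_r$ with $\chi_i\in\Irr_0(f_{K_i}\mid\lambda)$, and
similarly for $M$.

The group $E$ is transitive on the $K_i$. Let $E_1$ be the stabilizer of
$K_1$. Then $\chi\mapsto\chi_1$ is a bijection from $\cY$ onto the set
$\cY_1$ of $E_1$-invariant characters in
$\Irr_0(f_{K_1}\mid\lambda)\sqcup\Irr_0(f_{M_1}\mid\lambda)$. No $D_i$ is
central, so $C_G(D_0)$ normalizes every $K_i$. Hence $M^I\leq E_1$. Put
$\Pi_1=E_1/M^I$.

Let $x$ be a test element, and take any $\chi\in\Irr(f_K\mid\lambda)$.
Write $T_\chi(x,u)=\bigotimes T_i$, where $T_i$ has finite order and
implements $x$ on $V_{\chi_i}$. Every $\tr T_i$ is nonzero. If $y\in K_i$
and $[x,y]\in Z$, then conjugation by $y$ multiplies $T_i$ by
$\lambda([x,y])^{\pm1}$. Since $\lambda$ is faithful, this forces
$[x,y]=1$. It follows that $C_K(x)=\prod C_{K_i}(x)$ and
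$C_M(x)=\prod C_{M_i}(x)$. Thus $D_i\in\Syl_p(C_{K_i}(x))$, and
\begin{equation}\label{eq:omega}
 \omega_\chi\Bigl(\bigotimes T_i\Bigr)=\prod_i\omega_{\chi_i}(T_i)
\end{equation}
holds for characters of $K$ and for characters of $M$. All factors are
algebraic integers and their product is a unit of $\cO$. So each factor is
a unit.

\smallskip\noindent\emph{Step 2: a group with one component.}
Fix $\xi\in\cY$. The group $W=M_2\cdots M_r$ is normal in $E_1$, contains
$Z$ and centralizes $K_1$. Thus $Y=(E_1\cap G)/W$ acts on $K_1$ and on
$M_1$. Let $H_1$ be the extension \eqref{eq:hat} of $Y$ defined by
$\xi_1$, and let $Z_1$ be its group of scalars. Since $\lambda$ is
faithful, a representation affording $\xi_1$ embeds $M_1$ in $H_1$ as a
normal subgroup, with $Z\leq Z_1$. Form
\[
 G_1=(K_1\rtimes H_1)/\{(l^{-1},l)\mid l\in M_1\}.
\]
Then $K_1\trianglelefteq G_1$, $H_1=N_{G_1}(D_1)$ and $Z_1\leq Z(G_1)$.
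Moreover, $G_1/Z_1\cong N_G(K_1)/K_2\cdots K_r$. Hence
\begin{equation}\label{eq:smaller}
 G_1\in\cX,\qquad m(H_1),\ m(G_1)\leq|G_1:Z_1|<m(G).
\end{equation}

Write $E_1=(E_1\cap G)\rtimes\gen{c_1}$, with $c_1\in Gc^s$ and $s\geq1$.
The element $c_1$ acts on $K_1$, and it acts on $H_1$ as in
Section~\ref{sub:ob}. These actions define an automorphism $\alpha_1$ of
$G_1$. Put $\theta_1=(\alpha_1,\sigma^s)$. The tautological character
$\lambda_1$ of $Z_1$ extends $\lambda$ and is $\theta_1$-invariant. We
identify the characters of $K_1$ and $M_1$ over $\lambda$ with those of
$K_1Z_1$ and $M_1Z_1$ over $\lambda_1$. This identification respects
blocks and heights. We also have $(G_1\rtimes\gen{c_1})/K_1Z_1=E_1/M$.

We apply Section~\ref{sub:inner} to $K_1Z_1\trianglelefteq G_1$. Let
$x\in M^I$ be a test element, and let $x_1\in H_1$ be a preimage of $xW$.
By Step~1, the $K_1$-class sum of $x_1$ acts by a unit in an extension of
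a character of the block. Multiply this class sum by the block idempotent.
A power of the product lies in the center of the block algebra and is a
unit there, so the product is a homogeneous unit. Hence $I$ is contained in
the group $J$ defined by $G_1$, and $x_1$ is a test element for $G_1$.

The tautological representation extends $\xi_1$ to $G_1$ if $\sgn\xi=1$,
and to $H_1$ otherwise. This extension is $\theta_1$-invariant. Its
restriction to the preimage of $I$ is $\xi_1\otimes\varphi_1$ for an
invariant linear character $\varphi_1$. Use $\varphi_1$ to define classes
$\ob_\xi(\chi_1)\in H^2(\Pi_1,\mu)$ for $\chi_1\in\cY_1$. By construction,
$\ob_\xi(\xi_1)=0$.

For $\chi_1,\chi_1'\in\cY_1$, put
\[
 \partial(\chi_1,\chi_1')=\ob_\xi(\chi_1)-\ob_\xi(\chi_1').
\]
The group $Z_1$ acts trivially on $U(\chi_1,\chi_1')$. So the operators of
Lemma~\ref{lem:difference} for $G_1$ are defined on $E_1/W$, and we
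inflate them to $E_1$. By part (ii) of that lemma, the action of $M^I$
does not depend on $\xi$. By part (i), neither does $\partial$. In
particular, $\partial(\chi_1,\chi_1')_p=0$ defines an equivalence relation
$\chi\sim\chi'$ on $\cY$.

Let $C_1$ be the preimage in $G_1$ of $(C\cap E_1)/M$. Then $G_1/C_1$ is a
subgroup of $\gen a$, and $\hat\theta_1$ fixes a generator $a_1$ of it.
The blocks of $C_1$ and $C_1\cap H_1$ defined by $\varphi_1$ are
Harris--Kn\"orr correspondents. They have a common defect group whose
normalizer in $G_1$ lies in $H_1$. Adjust $\alpha_1$ by an element of
$C_1\cap H_1$ so that it normalizes this defect group. By
\eqref{eq:smaller}, Lemma~\ref{lem:extract} applies to both $G_1$ and
$H_1$, and gives $t_{G_1}(a_1,\theta_1)=t_{H_1}(a_1,\theta_1)$. By
Lemma~\ref{lem:formula}, this says that
\begin{equation}\label{eq:one}
 \sum_{\chi\sim\xi}\sgn(\chi)\,
 \varepsilon_1\bigl(\partial(\chi_1,\xi_1)\bigr)=0
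\end{equation}
for a faithful character $\varepsilon_1$ of the cyclic group
$H^2(\Pi_1,\mu_{p'})$. All faithful linear characters of a cyclic group
are Galois conjugate over $\mathbb Q$. So \eqref{eq:one} holds for every
such character.

\smallskip\noindent\emph{Step 3: tensor induction.}
We claim that, for $\chi,\xi\in\cY$,
\begin{equation}\label{eq:cores}
 \ob(\chi)-\ob(\xi)=\cores_{\Pi_1}^{\Pi}\partial(\chi_1,\xi_1).
\end{equation}
Let $U_1(y)$, $y\in E_1$, be the operators on $U(\chi_1,\xi_1)$ from
Step~2, and let $\beta$ be their factor set. Choose $t_i\in E$ conjugating
$K_1$ to $K_i$. For $y\in E$, write $yt_i=t_{y(i)}y_i$ with $y_i\in E_1$.
Then $U(\chi,\xi)$ is the tensor product of the $t_i$-conjugates of
$U(\chi_1,\xi_1)$. Let $y$ act on it by applying $U_1(y_i)$ to the $i$th
factor and moving that factor to position $y(i)$. These operators are
admissible. Their factor set is
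\[
 (y,y')\longmapsto\prod_i t_{yy'(i)}\bigl(\beta(y_{y'(i)},y'_i)\bigr),
\]
which is the standard cocycle for the corestriction of $\beta$.

On $M^I$ these operators form a representation that extends the natural
action of $M$. Let $x$ be a test element. Each $t_i^{-1}xt_i$ is again a
test element. By Lemma~\ref{lem:test} for $G_1$, the element $x$ acts on
the $i$th factor as $v\mapsto T_ivT_i'^{-1}$, where $T_i$ and $T_i'$ have
finite order and $\omega_{\chi_i}(T_i)^*=\omega_{\xi_i}(T_i')^*$. By
\eqref{eq:omega} and Lemma~\ref{lem:difference}(ii), the representation of
$M^I$ is \eqref{eq:action}. Now \eqref{eq:cores} follows from
Lemma~\ref{lem:difference}(i).

\smallskip\noindent\emph{Step 4: summation.}
By \eqref{eq:cores}, the class $\ob(\chi)_p$ is constant on each
equivalence class of $\cY$. If $\ob(\xi)_p=0$, the equivalence class of
$\xi$ contributes
\[
 \varepsilon(\ob(\xi))\sum_{\chi\sim\xi}\sgn(\chi)\,
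 (\varepsilon\circ\cores)\bigl(\partial(\chi_1,\xi_1)\bigr)
\]
to \eqref{eq:goal}. The character $\varepsilon\circ\cores$ is faithful by
Lemma~\ref{lem:cores}. So this contribution vanishes by \eqref{eq:one}.
\end{proof}

\section{Proof of the reduction theorem}\label{sec:reduction}

\begin{proof}[Proof of Theorem~A]
We show that every group in $\cX$ is $\Sigma$-good. If not, choose a
counterexample $G\in\cX$ with $m(G)$ minimal, and then with $|G|$ minimal.
Let \eqref{eq:good} fail for $B$, $D$, $\lambda$ and $\theta$. Then
Hypothesis~\ref{hyp} holds, and $B$ and $\lambda$ are $\theta$-invariant.
Put $Z=Z(G)$ and $N=N_G(D)$, so that $N<G$. Passing to $G/\ker\lambda$ as
in Section~\ref{sub:central} shows that $\lambda$ is faithful. By
Lemma~\ref{lem:fong}, every block of an $\alpha$-stable normal subgroup
covered by $B$ is $G$-invariant, and hence $A$-invariant.

\smallskip\noindent\emph{Step 1: the components.}
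Let $K>Z$ be an $\alpha$-stable normal subgroup of $G$. If $KN<G$, then
$KN$ is $\Sigma$-good, and Proposition~\ref{prop:descent} gives
\eqref{eq:good}. Hence $G=KN$. Theorem~\ref{thm:dgn}, applied in
$G\rtimes\gen\alpha$, now shows that $D_0=D\cap K$ is not contained in
$Z$.

Choose $K$ minimal. Then $K/Z$ is not a $p'$-group. It is not a $p$-group
either, for otherwise $K\leq DZ$ and $G=N$. Thus
$K/Z=S_1\times\dots\times S_r$, where the $S_i$ are non-abelian simple
groups of order divisible by $p$, permuted transitively by $A$. If
$C_G(K)>Z$, then $G=C_G(K)N$ normalizes $D_0$, whereas $O_p(K)\leq Z$. So
$C_G(K)=Z$. Since $K$ is the product of $Z$ and a perfect group, $G/Z$
acts faithfully on $K/Z$. If $r=1$, then $G$ is $\Sigma$-good by the
hypothesis of the theorem. Therefore $r>1$.

\smallskip\noindent\emph{Step 2: the quotient $G/K$.}
Since $G=KN$, the groups $KD$ and $C_0=KDC_G(D)$ are normal in $G$ and
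$\alpha$-stable. The image of $D_0$ in $K/Z$ is a product of nontrivial
subgroups of the $S_i$, so $C_G(D)$ normalizes every $S_i$. The groups
$\Out(S_i)$ are solvable by the classification of finite simple groups.
Hence $C_0/KD$ is solvable.

Suppose that $KD\leq L'<L\leq C_0$ are $\alpha$-stable normal subgroups of
$G$ and that $L/L'$ is a $p$-group. The block of $L'$ covered by $B$ is
invariant, so $L=DL'=L'$, which is absurd. Thus $C_0/KD$ is a $p'$-group.
Since $DC_G(D)\leq C_0$, the block $B$ is the only block covering the
invariant block of $C_0$ below it. By Fong's theorem, $DC_0/C_0$ is a
Sylow $p$-subgroup of $G/C_0$. We conclude that $P=KD/K$ is a normal Sylow
$p$-subgroup of $G/K$.

\smallskip\noindent\emph{Step 3: the block idempotent.}
Apply Section~\ref{sub:inner} to the block $f_K$ covered by $B$, with
$I=O_{p'}(J)$. The group $J$ has a normal Sylow $p$-subgroup. So the
central idempotents of a twisted group algebra of $J$ over $k$ are
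supported on $I$. It follows that the idempotent $B\in k\otimes\cC$ is
congruent, modulo a nilpotent ideal, to an idempotent in the span of
$\widetilde I$. As $B$ is central, the two idempotents are equal. Thus $B$
is a sum of block idempotents of $K^I$. Since it covers only one block of
$K^I$, we have $B=e_K$ for an $E$-invariant character $\varphi$. Let
$C/K=P\times I$. Then $e_K$ is a block of $C$ with defect group $D$, and
$B$ is the only block of $G$ covering it.

\smallskip\noindent\emph{Step 4: the contradiction.}
By the Harris--Kn\"orr theorem, $b$ is the only block of $N$ covering the
Brauer correspondent of $e_K$ in $N_C(D)$. Apply Lemma~\ref{lem:trace} to
$G$ and to $N$, with a transversal contained in $N$. As \eqref{eq:good}
fails, there are $y\in N$ and $a\in G/C$ with
\[
 \hat\theta_y(a)=a,\qquad t_G(a,\theta_y)\neq t_N(a,\theta_y).
\]
Replace $\theta$ by $\theta_y$. If $G_a<G$, then $m(G_a)<m(G)$, and
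Lemma~\ref{lem:extract} contradicts this inequality. So $G=G_a$. The
subgroup $H=N_G(D_0)$ is proper and contains $N$, so the same lemma gives
$t_H(a,\theta)=t_N(a,\theta)$. But $t_G(a,\theta)=t_H(a,\theta)$ by
Proposition~\ref{prop:component}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~B]
Assume AMN for all groups that have a quasisimple normal subgroup with
solvable quotient. Let $G/Z(G)$ be almost simple. Then $G$ is such a
group, and so is every group $\Gamma$ that Lemma~\ref{lem:alpha} attaches
to a central quotient of $G$. By Lemmas~\ref{lem:alpha}
and~\ref{lem:lambda}, $G$ is $\cH$-good. Theorem~A now shows that all
finite groups are $\cH$-good. The converse is trivial.
\end{proof}

\section{New cases of the conjecture}\label{sec:cases}

\subsection{Composition factors with Sylow subgroups of order at most $p$}

\begin{proof}[Proof of Theorem~C(i)]
Every non-abelian simple section of $X$ is a section of a composition
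factor. By Theorem~A, it suffices to show that $G$ is $\cH$-good when
$G/Z(G)$ is almost simple with socle $S$ and $|S|_p=p$.

We first note that $p\nmid|\Out(S)|$. The prime $p$ is odd, so only groups
of Lie type need to be considered. If $p$ divides the order of the group
of diagonal automorphisms, or if $p=3$ and $S$ has type $D_4$ or
${}^3D_4$, the order formulas show that $p^2$ divides $|S|$. The only
other possibility is a field of order $q=q_0^p$. Then $p^2$ again divides
$|S|$, because each factor $q$, $q^i\pm1$ or $q^8+q^4+1$ in the order
formula that is divisible by $p$ is divisible by $p^2$.

Let $Z_p$ be the Sylow $p$-subgroup of $Z(G)$. It has index $p$ in a Sylow
$p$-subgroup of $G$, which is therefore abelian. Transfer gives
$Z_p\cap G'=1$, and $G/G'Z_p$ is a $p'$-group. Hence $G=Z_p\times O^p(G)$,
with both factors characteristic. So we may assume that $|G|_p=p$. The
blocks $\tilde B$ that Lemma~\ref{lem:alpha} attaches to the central
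quotients of $G$ then have defect groups of order at most $p$. AMN holds
for all blocks with cyclic defect groups \cite[Theorem~3.4]{Nav04}. By
Lemmas~\ref{lem:alpha} and~\ref{lem:lambda}, $G$ is $\cH$-good.
\end{proof}

\subsection{Abelian defect groups}
We use two theorems. By \cite{KM13}, every irreducible character in a
block with abelian defect groups has height zero. By
\cite[Theorem~1.1]{OAI}, the number of irreducible Brauer characters in
any block of a finite group equals the number of conjugacy classes of
weights of that block.

\begin{lemma}\label{lem:brauer}
Let $B$ be a block of $G$ with abelian defect group $D$ and Brauer
correspondent $b$. If $\alpha\in\Aut(G)$ stabilizes $B$ and $D$, then
$|\IBr(B)^\alpha|=|\IBr(b)^\alpha|$.
\end{lemma}

\begin{proof}
Let $\Lambda\leq\gen\alpha$, and put $\Gamma=G\rtimes\Lambda$ and
$\Delta=N_\Gamma(D)$. Let $\tilde B$ be a block of $\Gamma$ covering $B$,
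and let $\tilde b$ be its Harris--Kn\"orr correspondent in $\Delta$. They
have a common defect group $\tilde D$ with $\tilde D\cap G=D$.

In the fusion system of $\tilde B$, the subgroup $D$ is abelian and
strongly closed. It is therefore normal, and so it lies in every centric
radical subgroup \cite[Section~I.4]{AKO11}. The $p$-subgroup of a weight
of $\tilde B$ is conjugate to a centric radical subgroup
\cite[Section~IV.5]{AKO11}. Hence every weight of $\tilde B$ is conjugate
to a weight $(Q,\psi)$ with $Q\cap G=D$. For such a weight
$N_\Gamma(Q)\leq\Delta$, and two such weights are conjugate in $\Gamma$
exactly when they are conjugate in $\Delta$. These are precisely the
weights of $\tilde b$. Therefore $|\IBr(\tilde B)|=|\IBr(\tilde b)|$.

Since $\Lambda$ is cyclic, there are $|\Lambda_\phi|_{p'}$ irreducible
Brauer characters of $\Gamma$ over the orbit of $\phi\in\IBr(B)$. Thus
\[
 |\Lambda|\sum_{\tilde B}|\IBr(\tilde B)|
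 =\sum_{g\in\Lambda}\ \sum_{h\in O_{p'}(\Lambda)}|\IBr(B)^{\gen{g,h}}|.
\]
The same formula holds for $b$, and the left-hand sides agree. Induction
on $|\Lambda|$ gives $|\IBr(B)^\Lambda|=|\IBr(b)^\Lambda|$.
\end{proof}

\begin{proposition}\label{prop:abelian}
If $D$ is abelian, then \eqref{eq:good} holds for all $\lambda$ and all
$\theta=(\alpha,\sigma)$ with $\alpha(D)=D$ and $\sigma\in\cI$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lambda} and \cite{KM13}, it suffices to prove
$|\Irr(B)^\theta|=|\Irr(b)^\theta|$ for $\theta$-invariant $B$. Let
$(u,e)$ be a $B$-subsection: $u$ is a $p$-element, and $e$ is a block of
$C_G(u)$ that induces to $B$. For $\phi\in\IBr(e)$, let $f_{u,\phi}$ be
the class function supported on the $p$-section of $u$ with
$f_{u,\phi}(us)=\phi(s)$ for $p$-regular $s\in C_G(u)$. By Brauer's second
main theorem, these functions form a basis of the span of $\Irr(B)$,
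indexed by the conjugacy classes of pairs $(u,\phi)$. The operator
$f\mapsto f\circ\hat\theta$ permutes this basis as well as $\Irr(B)$. So
it has the same number of fixed points on both. The same holds for $b$.

Put $N=N_G(D)$. Since $D$ is abelian, every class of $B$-subsections
contains a pair $(u,e)$ such that $e$ has defect group $D$. This pair is
unique up to $N$-conjugacy. Replacing $e$ by its Brauer correspondent $e'$
in $C_N(u)$ gives a $\theta$-equivariant bijection onto the classes of
$b$-subsections. For a $\theta$-stable class, adjust $\alpha$ by an
element of $N$ so that $\hat\theta(u)=u$ and $\alpha$ stabilizes $e$. As
$\sigma$ fixes all Brauer characters, this class contributes
$|\IBr(e)^\alpha|$ fixed basis vectors for $B$ and $|\IBr(e')^\alpha|$ for
$b$. These numbers agree by Lemma~\ref{lem:brauer}.
\end{proof}

\begin{proof}[Proof of Theorem~C(ii) and (iii)]
Part (ii) follows from Proposition~\ref{prop:abelian}. For (iii), by
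Theorem~A it suffices to show that $G$ is $\cI$-good whenever $G/Z(G)$ has
abelian Sylow $p$-subgroups. Let $\lambda$ be $\theta$-invariant. A
lattice affording a height-zero character over $\lambda$ has vertex $D$
and a source of rank prime to $p$ \cite{Kno79}. The determinant of that
source shows that $D'\cap Z(G)\leq\ker\lambda$. Here $D'\leq Z(G)$. So
either both sides of \eqref{eq:good} are zero, or $D$ has abelian image in
$G/\ker\lambda$. In the second case Proposition~\ref{prop:abelian} applies
to this quotient.
\end{proof}

\begin{remark}
For odd $p$, the group $\cI$ acts on the characters of a finite group
through a cyclic quotient. In each case of Theorem~C there is then an
$\cI$-equivariant bijection $\Irr_0(B)\to\Irr_0(b)$. In particular, $B$
and $b$ have the same number of height-zero characters of each
$p$-rationality level.
\end{remark}

\end{document}
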